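\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The anisotropic monotonicity formula]{A short proof of the anisotropic monotonicity formula, with an explicit exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Soave--Terracini monotonicity formula for two disjointly supported subsolutions of different elliptic operators with constant coefficients. Completing a square reduces it, in all dimensions at once, to the Poincar\'e inequality on the round sphere, and gives an explicit exponent. The same square yields the optimal partition exponent of the original proof, with a better weight in dimension $N\ge3$.
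\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be non-negative subharmonic functions in a ball $B_R\subset\R^N$, with $uv\equiv 0$. The monotonicity formula of Alt, Caffarelli and Friedman (ACF) \cite{ACF} states that
\[
r\mapsto \frac1{r^4}\int_{B_r}\frac{|\nabla u|^2}{|x|^{N-2}}\,dx\int_{B_r}\frac{|\nabla v|^2}{|x|^{N-2}}\,dx
\]
is non-decreasing. The power $4$ comes from the Friedland--Hayman inequality \cite{FH} on partitions of the sphere. See \cite{Sal} for a complete account, \cite{Vel} for phases that need not be continuous, and \cite{Tor} for a planar version in which both phases share one operator with measurable coefficients.

Problems in which each phase has its own operator are studied, for instance, in \cite{CDS}. Soave and Terracini \cite{ST} found an ACF formula for this situation, and used it to obtain Liouville theorems and uniform H\"older bounds for strongly competing systems. A linear change of variables and a normalization bring any two constant, symmetric, positive definite matrices to the pair $(A,\Id)$, where
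\begin{equation}\label{def A}
A=\mathrm{diag}(a_1,\dots,a_N),\qquad 1=a_1\le\dots\le a_N=:a,\qquad N\ge2.
\end{equation}
We write $|\xi|_A^2=\langle A\xi,\xi\rangle$ and $\Gamma_A(x)=\langle A^{-1}x,x\rangle^{(2-N)/2}$. We consider functions $u,v\in H^1_{\loc}(B_R)$ that satisfy, in the weak sense,
\begin{equation}\label{hyp}
u,v\ge0,\qquad \dv(A\nabla u)\ge0,\qquad \Delta v\ge0,\qquad uv=0\quad\text{a.e. in }B_R,
\end{equation}
and for $x_0\in B_R$ and $0<r<\dist(x_0,\partial B_R)$ we set
\[
J_\nu(r)=\frac1{r^{2\nu}}\int_{B_r(x_0)}|\nabla u|_A^2\,\Gamma_A(x-x_0)\,dx\int_{B_r(x_0)}\frac{|\nabla v|^2}{|x-x_0|^{N-2}}\,dx .
\]
The main result of \cite{ST}, Theorem 1.1 there, asserts that for $A\neq\Id$ there is $\nu_{A,N}\in(0,2)$, depending only on $A$ and $N$, for which $J_{\nu_{A,N}}$ is non-decreasing. We prove it in the following explicit form.

\begin{theorem}\label{thm: main}
Let $A$ be as in \eqref{def A} and let $\nu=a^{-N/2}$. For all $u,v\in H^1_{\loc}(B_R)$ satisfying \eqref{hyp} and all $x_0\in B_R$, the function $J_\nu$ is finite and non-decreasing on $(0,\dist(x_0,\partial B_R))$.
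\end{theorem}

The exponent produced in \cite{ST} is the value of an optimal partition problem on $\Sp=\Sp^{N-1}$. Our argument gives that exponent too. Let $\gamma(t)$ be the non-negative root of $\gamma(\gamma+N-2)=t$, for $t\ge0$, and let $\nabla_\theta$ and $\sigma$ be the usual gradient and surface measure on $\Sp$. For $f\in H^1(\Sp)\setminus\{0\}$ and $c>0$, define
\begin{gather*}
Q_A(f)=\frac{\int_{\Sp}\min_{t\in\R}|\nabla_\theta f+t\theta|_A^2\,d\sigma}{\int_{\Sp}|\theta|_A^2\,f^2\,d\sigma},\\
\nu(c)=\inf\big\{c\,\gamma(Q_A(f))+\gamma(Q_{\Id}(g)):\ f,g\in H^1(\Sp)\setminus\{0\},\ fg=0\text{ a.e.}\big\}.
\end{gather*}

\begin{theorem}\label{thm: opp}
Let $A\ne\Id$ be as in \eqref{def A} and let $0<c\le a^{1-N/2}$. Then the conclusion of Theorem \ref{thm: main} holds with $\nu=\nu(c)$, and $c/a\le\nu(c)<2$.
\end{theorem}

The exponent of \cite{ST} is $\nu(a^{-N/2})$ if $N\ge3$, and $\nu(1)$ if $N=2$ (Remark \ref{rem: ST}). Both are covered, and for $N\ge3$ the permitted weight $c$ is larger by the factor $a$. The upper bound comes from Proposition \ref{prop: ex}, which shows that the formula with exponent $2$ fails for \emph{every} $A\neq\Id$. In \cite[Section 3.3]{ST} this failure is shown for suitable matrices.

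\medskip

To our knowledge, the proof in \cite[Section 2]{ST} is the only earlier one. It splits the gradient by a projection adapted to $A$, using a weight taken from \cite{Kuk}, and arrives at a partition problem for weighted eigenvalues. It then shows that the optimal value is positive, by an equivalence of seminorms and a compactness argument, and that it is less than $2$, by differentiating a Rayleigh quotient in the entries of $A$. The case $N=2$ is treated separately.

None of these steps is needed for Theorem \ref{thm: main}. We compare the energy of one phase with its derivative by completing a square (Lemma \ref{lem: square}). Since $A\ge\Id$, that square controls the \emph{Euclidean} tangential gradient. The Poincar\'e inequality then shows that the logarithmic growth rate of the energy is at least $2a^{-N/2}$ times the fraction of the sphere on which the phase vanishes. This bound is linear in the fraction, and the two fractions add up to at least $1$, so nothing remains to be optimized.

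Several ingredients come from earlier work. Testing with $u\Gamma_A$ and differentiating the product of the energies is the scheme of \cite{ACF}, and the resulting inequality \eqref{green} also appears in \cite{ST}. Bounding an anisotropic form from below by the Euclidean tangential gradient is done in \cite{PS} and \cite[Section 2]{Tor}. Estimating the growth of a subharmonic function through the size of its positivity set on spheres goes back to Carleman \cite{Car}; see also \cite{FH}. Lemma \ref{lem: poinc} is a standard form of the Poincar\'e inequality. The proofs below use no result of these papers.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: ACF} contains the whole proof of Theorem \ref{thm: main}. Section \ref{sec: exp} concerns the size of the exponent and proves Theorem \ref{thm: opp}.

\section{The anisotropic monotonicity formula}\label{sec: ACF}

We translate $x_0$ to the origin and work in $B_d$, where $d=\dist(x_0,\partial B_R)$. The following notation is used from now on.
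\begin{itemize}
\item $\rho(x)=|A^{-1/2}x|$, so that $\Gamma_A=\rho^{2-N}$. For $\theta\in\Sp$ we have
\begin{equation}\label{bounds}
1\le\Gamma_A(\theta)\le a^{N/2-1},\qquad \rho(\theta)^{-2}\le|\theta|_A^2\le a,
\end{equation}
because $a^{-1}\le\rho(\theta)^2\le1$ and $1=\langle A^{-1/2}\theta,A^{1/2}\theta\rangle\le\rho(\theta)|\theta|_A$.
\item For $u\in H^1_{\loc}(B_d)$ and $\theta\in\Sp$, we set $u_r(\theta)=u(r\theta)$ and $p_r(\theta)=r\,\nabla u(r\theta)$. By Fubini's theorem in polar coordinates, for a.e.\ $r$ we have $u_r\in H^1(\Sp)$ and $p_r\in L^2(\Sp;\R^N)$, and $\nabla_\theta u_r$ is the component of $p_r$ orthogonal to $\theta$.
\item $I_A(r)=\int_{B_r}|\nabla u|_A^2\,\Gamma_A\,dx$ and $I_{\Id}(r)=\int_{B_r}|\nabla v|^2|x|^{2-N}dx$, so that $J_\nu=r^{-2\nu}I_AI_{\Id}$.
\item $z(f)=\sigma(\{f=0\})/\sigma(\Sp)$ is the fraction of $\Sp$ on which a function $f$ vanishes.
\end{itemize}

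The first lemma involves a single phase. It includes the case $A=\Id$, where $a=1$.

\begin{lemma}\label{lem: square}
Let $u\in H^1_{\loc}(B_d)$ satisfy $u\ge0$ and $\dv(A\nabla u)\ge0$. Then $I_A$ is finite and locally absolutely continuous on $(0,d)$. Moreover, for a.e.\ $r$ and every $\alpha\ge0$,
\begin{equation}\label{square}
rI_A'(r)-2\alpha I_A(r)\ \ge\ \int_{\Sp}|p_r-\alpha u_r\theta|_A^2\,d\sigma-a^{N/2-1}\alpha(\alpha+N-2)\int_{\Sp}|\theta|_A^2\,u_r^2\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$, the smooth positive function $G=(\eps+\rho^2)^{1-N/2}$ satisfies
\[
A\nabla G=-(N-2)(\eps+\rho^2)^{-N/2}x,\qquad \dv(A\nabla G)=-N(N-2)\,\eps\,(\eps+\rho^2)^{-1-N/2}\le0 .
\]
Let $0\le\varphi\in C_c^\infty(B_d)$. Test the inequality for $u$ with $2\varphi Gu$, test the inequality for $G$ with $\varphi u^2$, and subtract. The terms containing $\langle A\nabla u,\nabla G\rangle$ cancel, leaving
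\[
2\int\varphi\,G\,|\nabla u|_A^2\,dx\le-\int\langle X,\nabla\varphi\rangle\,dx,\qquad X=2Gu\,A\nabla u-u^2A\nabla G .
\]
The choice $\varphi(x)=\int_{|x|}^d\zeta$, with $0\le\zeta\in C_c^\infty(0,d)$ arbitrary, gives $2\int_{B_r}G|\nabla u|_A^2\le\int_{\partial B_r}\langle X,x/r\rangle$ for a.e.\ $r$. Let $\eps\to0$ along a sequence. Then $G$ increases to $\Gamma_A$, and converges in $C^1$ near $\partial B_r$. Hence, for a.e.\ $r$,
\begin{equation}\label{green}
2I_A(r)\le\int_{\Sp}\Big(2u_r\langle Ap_r,\theta\rangle+(N-2)\rho^{-2}u_r^2\Big)\Gamma_A\,d\sigma .
\end{equation}
In particular $I_A$ is finite. By polar coordinates it is locally absolutely continuous, and $rI_A'(r)=\int_{\Sp}|p_r|_A^2\,\Gamma_A\,d\sigma$ for a.e.\ $r$. Subtract $\alpha$ times \eqref{green} from this identity, use $\rho^{-2}\le|\theta|_A^2$, and complete the square:
\[
rI_A'(r)-2\alpha I_A(r)\ge\int_{\Sp}\Big(|p_r-\alpha u_r\theta|_A^2-\alpha(\alpha+N-2)|\theta|_A^2u_r^2\Big)\Gamma_A\,d\sigma .
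\]
The bounds on $\Gamma_A$ in \eqref{bounds} now give \eqref{square}.
\end{proof}

Next we recall the Poincar\'e inequality on the sphere: $\int_{\Sp}|\nabla_\theta f|^2\ge(N-1)\int_{\Sp}(f-\bar f)^2$ for $f\in H^1(\Sp)$ with mean value $\bar f$. It expresses that $N-1$ is the first non-zero eigenvalue of the spherical Laplacian.

\begin{lemma}\label{lem: poinc}
For every $f\in H^1(\Sp)$ we have $\int_{\Sp}|\nabla_\theta f|^2\,d\sigma\ge(N-1)\,z(f)\int_{\Sp}f^2\,d\sigma$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on $\{f\ne0\}$ gives $\sigma(\Sp)\bar f^2\le(1-z(f))\int_{\Sp}f^2$. Therefore $\int_{\Sp}(f-\bar f)^2=\int_{\Sp}f^2-\sigma(\Sp)\bar f^2\ge z(f)\int_{\Sp}f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\nu=a^{-N/2}$, and take $\alpha=\nu\,z(u_r)\le1$ in \eqref{square}. Since $A\ge\Id$,
\[
|p_r-\alpha u_r\theta|_A\ge|p_r-\alpha u_r\theta|\ge|\nabla_\theta u_r| .
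\]
By Lemma \ref{lem: poinc}, the first integral in \eqref{square} is thus at least $(N-1)z(u_r)\int_{\Sp}u_r^2$. The term subtracted from it is at most $a^{N/2}\alpha(N-1)\int_{\Sp}u_r^2$, which is the same number. The same argument applies to $v$ with $a=1$, so for a.e.\ $r$
\[
rI_A'\ge2\nu\,z(u_r)\,I_A,\qquad rI_{\Id}'\ge2\,z(v_r)\,I_{\Id}\ge2\nu\,z(v_r)\,I_{\Id}.
\]
As $uv=0$, we have $z(u_r)+z(v_r)\ge1$ for a.e.\ $r$. Hence $r(I_AI_{\Id})'\ge2\nu I_AI_{\Id}$, that is, $J_\nu'\ge0$ a.e. Since $J_\nu$ is locally absolutely continuous, it is non-decreasing.
\end{proof}

\section{Estimates on the exponent}\label{sec: exp}

\subsection{Upper estimate}
Homogeneous solutions in planar sectors are used in \cite[Section 3.3]{ST} for matrices with large anisotropy. Sectors close to a half-plane work for every $A\ne\Id$.

\begin{proposition}\label{prop: ex}
Let $A\neq\Id$ be as in \eqref{def A}. There is a pair $(u,v)$ satisfying \eqref{hyp} for which $J_\nu$, centered at the origin, is strictly decreasing whenever $\nu\ge2$.
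\end{proposition}

\begin{proof}
In a planar sector $\{0<\phi<\omega\}$, with polar coordinates $(s,\phi)$, consider the harmonic function $s^{\pi/\omega}\sin(\pi\phi/\omega)$. Its extension by zero is non-negative, subharmonic, homogeneous of degree $\pi/\omega$, and belongs to $H^1_{\loc}(\R^2)$. For $m>0$, let $h_1$ and $h_2$ be these functions for the sectors $\{y_2>ma^{-1/2}|y_1|\}$ and $\{y_2<m|y_1|\}$, and set
\[
u(x)=h_1(x_1,a^{-1/2}x_N),\qquad v(x)=h_2(x_1,x_N).
\]
Then \eqref{hyp} holds, with $\{u>0\}=\{x_N>m|x_1|\}$ and $\{v>0\}=\{x_N<m|x_1|\}$. The two degrees add up to
\[
\kappa=\frac{\pi}{\pi-2\arctan(ma^{-1/2})}+\frac{\pi}{\pi+2\arctan m}=2-\frac{2m}{\pi}\big(1-a^{-1/2}\big)+O(m^2),
\]
which is less than $2$ for small $m$, since $a>1$. By scaling, $J_\nu(r)=Cr^{2(\kappa-\nu)}$ with $0<C<\infty$.
\end{proof}

\subsection{The optimal partition exponent}
To reach $\nu(c)$ it suffices to make a different choice of $\alpha$ in Lemma \ref{lem: square}.

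\begin{proof}[Proof of Theorem \ref{thm: opp}]
We check that $r(I_AI_{\Id})'\ge2\nu(c)I_AI_{\Id}$ for a.e.\ $r$. If $u_r\equiv0$ or $v_r\equiv0$, the right-hand side vanishes by \eqref{green}, and the left-hand side is non-negative. Otherwise, put $\beta=\gamma(Q_A(u_r))$ and take $\alpha=c\beta$ in \eqref{square}. At each point, $p_r-\alpha u_r\theta$ differs from $\nabla_\theta u_r$ by a multiple of $\theta$. So the first integral in \eqref{square} is at least $Q_A(u_r)\int_{\Sp}|\theta|_A^2u_r^2$. Since $c\le a^{1-N/2}\le1$,
\[
a^{N/2-1}\alpha(\alpha+N-2)\le\beta(\beta+N-2)=Q_A(u_r).
\]
Thus $rI_A'\ge2c\,\gamma(Q_A(u_r))I_A$, and likewise $rI_{\Id}'\ge2\gamma(Q_{\Id}(v_r))I_{\Id}$. As $u_rv_r=0$, the claim follows from the definition of $\nu(c)$. Hence $J_{\nu(c)}$ is non-decreasing, and Proposition \ref{prop: ex} forces $\nu(c)<2$.

For the lower bound, $\Id\le A\le a\,\Id$ and Lemma \ref{lem: poinc} give $Q_A(f)\ge(N-1)z(f)/a$. Moreover, $\gamma((N-1)s)\ge s$ for $0\le s\le1$, because $s(s+N-2)\le(N-1)s$. If $fg=0$, we conclude that
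\[
c\,\gamma(Q_A(f))+\gamma(Q_{\Id}(g))\ge\frac ca\,z(f)+z(g)\ge\frac ca. \qedhere
\]
\end{proof}

\begin{remark}\label{rem: ST}
We verify that Theorem \ref{thm: opp} contains the exponent of \cite{ST}. The adapted tangential gradient used there is $\nabla f-|\theta|_A^{-2}\langle A\nabla f,\theta\rangle\theta$. This is the point of the line $\nabla_\theta f+\R\theta$ with the least $A$-norm, so the Rayleigh quotient of \cite{ST} is $Q_A$. For $w\in H^1(\Sp)$, let $\lambda(A,w)$ be the infimum of $Q_A(f)$ over the non-zero $f$ that vanish a.e.\ on $\{w=0\}$. By definition,
\[
\nu_{A,N}=\inf_{w_1w_2=0}\big\{c\,\gamma(\lambda(A,w_1))+\gamma(\lambda(\Id,w_2))\big\},\qquad c=\begin{cases}a^{-N/2}&\text{if }N\ge3,\\ 1&\text{if }N=2.\end{cases}
\]
A non-zero $w_i$ is a competitor for its own eigenvalue, and any two competitors for $w_1$ and $w_2$ have zero product. Since $\gamma$ is continuous and increasing, $\nu_{A,N}=\nu(c)$. In both cases $c\le a^{1-N/2}$.
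\end{remark}

\end{document}
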